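\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\cc}{{\mathcal C}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\add}{\opname{add}}
\newcommand{\ind}{\opname{ind}\nolimits}
\newcommand{\Hom}{\opname{Hom}\nolimits}
\newcommand{\End}{\opname{End}\nolimits}
\renewcommand{\hom}{\opname{hom}\nolimits}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Mutations of maximal rigid objects at two summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in any Hom-finite 2-Calabi--Yau triangulated category,
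two maximal rigid objects which differ in two indecomposable summands
are related by a sequence of mutations. Loops and 2-cycles are allowed,
and the category need not be algebraic or have a cluster-tilting
object. The statement is known to fail for three summands. When maximal
rigid objects have two summands and are infinite in number, we compute
the dimensions of all morphism spaces between them. Their endomorphism
algebras fall into finitely many isomorphism classes and have the same
Cartan determinant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An indecomposable summand of a maximal rigid object in a 2-Calabi--Yau
triangulated category can be replaced in exactly one
way~\cite{IY,BIRS}. This operation, called mutation, is what links such
categories to cluster algebras. Since a cluster algebra only sees the
objects obtained from an initial one by iterated mutation, it is a basic
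problem to decide which maximal rigid objects are related in this way.

All of them are related in the cluster category of an acyclic
quiver~\cite{BMRRT} (see also~\cite{Hubery}) and in a cluster
tube~\cite{BMV}. There are similar results for compound Du Val
singularities~\cite{Wemyss} and for cones over del Pezzo
surfaces~\cite{NV}. Each of these theorems rests on a concrete model of
the category. On the other hand, Plamondon~\cite[Example
4.3]{Plamondon} found a cluster-tilting object $T$ with three summands
which is not related to its shift $\Sigma T$. This leaves exactly one
case in which a statement without further hypotheses can hold, and we
prove that it does.

\begin{theorem*}[Theorem~\ref{t:main}]
Let $\cc$ be a Hom-finite Krull--Schmidt 2-Calabi--Yau triangulated
category, and let $T=N\oplus X\oplus X'$ be a basic maximal rigid object
with $X$ and $X'$ indecomposable. Then every basic maximal rigid object
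having $N$ as a direct summand is obtained from $T$ by a sequence of
mutations which leave $N$ untouched.
\end{theorem*}

If $\cc$ is algebraic and $T$ is cluster-tilting without loops or
2-cycles, this reduces by~\cite{IY,KR} to the known case of a quiver
with two vertices. The content of the theorem lies in the remaining
cases. Maximal rigid objects with loops or 2-cycles, often not
cluster-tilting, occur for curve singularities~\cite{BIKR} and for
cluster tubes, where Yang~\cite{Yang} described how mutation changes
their endomorphism algebras. They also occur for isolated Gorenstein
threefold singularities, as the maximal modifying generators of
Iyama--Wemyss~\cite{IW}. In general one has no description of the
endomorphism algebras, and $\tau$-tilting theory~\cite{AIR} alone does
not give the theorem: the mutation graph of an algebra with two simple
modules can be disconnected, as happens for the trivial extension of the
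Kronecker algebra.

We do not solve the connectedness problem for more summands. In
particular, we do not settle the conjecture of~\cite{BIRS} that the
mutation graph is connected for the categories attached to elements of
Coxeter groups.

In Section~\ref{s:indices} we study indices of rigid objects. The main
tool is a pair of identities (Proposition~\ref{p:defect}) which measure
how far $\Hom(?,Y)$ is from being exact on the exchange triangles. For
cluster-tilting objects, their difference is Palu's
formula~\cite{Palu} relating index and coindex. We also need two lemmas
of Dehy--Keller~\cite{DK} and a special case of a theorem of
Fei~\cite{Fei}. We include proofs in the form required for maximal rigid
objects.

In Section~\ref{s:two} we prove the theorem. After Iyama--Yoshino
reduction we may assume $N=0$. The indices of a rigid object with
respect to all iterated mutations of $T$ then form a solution of a
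piecewise linear recurrence, and an object that cannot be reached gives
a solution of constant sign. We show that $\Sigma T$ is reached from $T$
(Proposition~\ref{p:shift}), so that the recurrence has periodic
coefficients. Solutions of constant sign then turn out to be
incompatible with rigidity. This last step generalizes the classical
fact that an imaginary root of a generalized Kronecker quiver is not the
dimension vector of a rigid representation.

In Section~\ref{s:endo} we draw consequences for endomorphism algebras.
For any number of summands we obtain a restriction on their quivers
(Corollary~\ref{c:quiver}). For two summands and infinitely many maximal
rigid objects, we show that half of the exchange triangles are described
by a triangulated polygon, and that the Cartan determinant is invariant
under mutation (Theorem~\ref{t:structure}).

The facts about mutation and reduction that we use are collected in
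Section~\ref{s:preliminaries}.

Throughout, $k$ is an algebraically closed field, and $\cc$ is a
$k$-linear Hom-finite Krull--Schmidt triangulated category with
suspension $\Sigma$ and bifunctorial isomorphisms
$D\Hom(X,Y)\cong\Hom(Y,\Sigma^2X)$, where $D=\Hom_k(?,k)$. We write
$\hom(X,Y)=\dim_k\Hom(X,Y)$ and $[x]_+=\max(x,0)$.

\section{Preliminaries on maximal rigid objects}\label{s:preliminaries}

\subsection{Presentations and mutations}
An object $T$ is \emph{rigid} if $\Hom(T,\Sigma T)=0$. A rigid object
$T$ is \emph{maximal rigid} if $T\oplus Y$ is rigid only for
$Y\in\add T$.

\begin{proposition}[\cite{BIRS,ZZ}]\label{p:basic}
Let $T$ be a basic maximal rigid object.
\begin{itemize}
\item[a)] Every rigid object $Y$ has a \emph{presentation}, that is, a
triangle
\begin{equation}\label{e:presentation}
T_1\xrightarrow{\ u\ }T_0\xrightarrow{\ p\ }Y\longrightarrow\Sigma T_1
\qquad\text{with } T_0,T_1\in\add T.
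\end{equation}
\item[b)] Let $T=R\oplus\bar T$ with $R$ indecomposable. Up to
isomorphism there is exactly one indecomposable $R^*\not\cong R$ such
that $T^*=R^*\oplus\bar T$ is basic maximal rigid. There are
\emph{exchange triangles}
\begin{equation}\label{e:exchange}
R^*\to B\to R\to\Sigma R^*,\qquad R\to B'\to R^*\to\Sigma R,
\end{equation}
in each of which the first two maps are minimal
$\add\bar T$-approximations.
\end{itemize}
\end{proposition}

The object $T^*$ is the \emph{mutation} of $T$ at $R$. The map $p$
in~\eqref{e:presentation} is a right $\add T$-approximation. Hence every
presentation is the direct sum of the \emph{minimal} one, in which $u$
is a radical morphism, and a triangle $T'\xrightarrow{1}T'\to0\to\Sigma
T'$. So the \emph{index}
\[\ind_TY=[T_0]-[T_1]\]
is a well-defined element of the free abelian group $K_0(\add T)$ on the
indecomposable summands of $T$.

\subsection{Reduction}
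For a rigid object $N$, let $\cc_N$ be the category of objects $Y$ with
$\Hom(N,\Sigma Y)=0$, modulo the morphisms factoring through $\add N$.

\begin{proposition}[Iyama--Yoshino~{\cite[Section 4]{IY}}]\label{p:reduction}
The category $\cc_N$ is a Hom-finite Krull--Schmidt 2-Calabi--Yau
triangulated category. If $\Sigma_N$ denotes its suspension, then
$\Hom_{\cc_N}(Y,\Sigma_NY')\cong\Hom_{\cc}(Y,\Sigma Y')$.
\end{proposition}

Consequently, an object $Y$ of $\cc_N$ is rigid, respectively maximal
rigid, if and only if $N\oplus Y$ is so in $\cc$.

\section{Indices of rigid objects}\label{s:indices}

Fix a basic maximal rigid object $T$.

\subsection{Minimal presentations}
The following argument is due to Dehy--Keller~\cite{DK}.

\begin{lemma}\label{l:minimal}
Let \eqref{e:presentation} be the minimal presentation of a rigid object
$Y$.
\begin{itemize}
\item[a)] The map $\Hom(T_0,Y)\to\Hom(T_1,Y)$ is surjective. If
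$T_0\neq0$, then $\hom(T_0,Y)>\hom(T_1,Y)$.
\item[b)] We have $\Hom(T_1,T_0)=\End(T_0)u+u\End(T_1)$.
\item[c)] The objects $T_0$ and $T_1$ have no common nonzero summand. In
particular, $Y\in\add T$ if all coefficients of $\ind_TY$ are $\geq0$,
and $Y\in\add\Sigma T$ if all of them are $\leq0$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The cokernel embeds into $\Hom(\Sigma^{-1}Y,Y)=0$, and the kernel
contains $p$. If $p=0$, then the radical morphism $u$ is a retraction,
so $T_0=0$.

b) Let $v:T_1\to T_0$. By a) we have $pv=v'u$ for some $v':T_0\to Y$,
and $v'=p\alpha$ for some $\alpha\in\End(T_0)$. Then $p(v-\alpha u)=0$,
so $v-\alpha u\in u\End(T_1)$.

c) By b), every morphism $T_1\to T_0$ is radical.
\end{proof}

The next lemma is an instance of Fei's description of Hom-dimensions by
tropical $F$-polynomials~\cite{Fei}.

\begin{lemma}\label{l:tropical}
Let $R$ be an indecomposable summand of $T$. There is a function
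$\varphi$ on $K_0(\add T)\otimes\mathbb R$, the maximum of finitely many
linear forms, such that $\hom(R,Y)=\varphi(\ind_TY)$ for all rigid
objects $Y$.
\end{lemma}
\begin{proof}
Let $A=\End(T)$ and $F=\Hom(T,?)$. Let $I$ be the injective $A$-module
corresponding to $R$, so that $\hom(R,Y)=\dim\Hom_A(FY,I)$. For an
$A$-module $L$, the presentation~\eqref{e:presentation} gives an exact
sequence
\[0\to\Hom_A(FY,L)\to\Hom_A(FT_0,L)\to\Hom_A(FT_1,L).\]
Thus $\langle\ind_TY,\underline{\dim}\,L\rangle\leq\dim\Hom_A(FY,L)$,
where the bracket is the standard pairing, and equality holds if the
last map is surjective. It is surjective for $L=FY$ by
Lemma~\ref{l:minimal} a). As $FT_1$ is projective, it is then surjective
for every quotient of a direct sum of copies of $FY$. So for all
submodules $L\subseteq I$ we have
\[\langle\ind_TY,\underline{\dim}\,L\rangle\leq\dim\Hom_A(FY,I),\]
with equality when $L$ is the sum of the images of all maps $FY\to I$.
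The submodules of $I$ have finitely many dimension vectors, and we take
$\varphi=\max_{L\subseteq I}\langle?,\underline{\dim}\,L\rangle$.
\end{proof}

\subsection{Indices and exchange triangles}
We keep the notation of Proposition~\ref{p:basic} b). For a rigid object
$Y$, let $g(Y)$ be the coefficient of $[R]$ in $\ind_TY$. For
cluster-tilting objects the following rule is proved in~\cite{DK}.

\begin{lemma}\label{l:index-mutation}
The index $\ind_{T^*}Y$ is obtained from $\ind_TY$ by replacing $[R]$
with $[B]-[R^*]$ if $g(Y)\geq0$, and with $[B']-[R^*]$ if $g(Y)\leq0$.
\end{lemma}
\begin{proof}
Take the minimal presentation~\eqref{e:presentation} and put $s=|g(Y)|$.

If $g(Y)\geq0$, then by Lemma~\ref{l:minimal} c) we have
$T_0=T_0'\oplus R^s$ with $T_0',T_1\in\add\bar T$. The octahedral axiom
for the composition $T_0'\oplus B^s\to T_0\to Y$ gives triangles
\[Z\to T_0'\oplus B^s\to Y\to\Sigma Z,\qquad
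(R^*)^s\to Z\to T_1\to\Sigma(R^*)^s.\]
If $g(Y)\leq0$, then $T_1=T_1'\oplus R^s$ with $T_1',T_0\in\add\bar T$.
The composition $\Sigma^{-1}Y\to T_1\to T_1'\oplus(B')^s$ gives
triangles
\[T_1'\oplus(B')^s\to Z\to Y\to\Sigma(T_1'\oplus(B')^s),\qquad
T_0\to Z\to(R^*)^s\to\Sigma T_0.\]
In both cases the second triangle splits because $T^*$ is rigid. So the
first one is a presentation of $Y$ by $T^*$, and it has the stated
index.
\end{proof}

Let $m$ be the dimension of $\End(R)$ modulo the morphisms factoring
through $\add\bar T$. It is positive because $T$ is basic.

\begin{proposition}\label{p:defect}
For every rigid object $Y$ we have
\begin{align*}
\hom(R\oplus R^*,Y)-\hom(B',Y)&=m\big([g(Y)]_++[g(\Sigma^{-1}Y)]_+\big),\\
\hom(R\oplus R^*,Y)-\hom(B,Y)&=m\big([-g(Y)]_++[-g(\Sigma^{-1}Y)]_+\big).
\end{align*}
\end{proposition}
\begin{proof}
For $W\in\cc$, let $Q(W)$ be the cokernel of $\Hom(B',W)\to\Hom(R,W)$,
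and let $Q'(W)$ be the cokernel of $\Hom(W,B)\to\Hom(W,R)$. Since
$R\to B'$ and $B\to R$ are approximations, both functors vanish on
$\add\bar T$, and $Q(R)$ and $Q'(R)$ have dimension $m$.

Take the minimal presentation~\eqref{e:presentation}. For $T'\in\add T$
the sequences
\begin{gather*}
\Hom(T',T_1)\to\Hom(T',T_0)\to\Hom(T',Y)\to0,\\
\Hom(T_0,T')\to\Hom(T_1,T')\to\Hom(\Sigma^{-1}Y,T')\to0
\end{gather*}
are exact. Hence so are
\[Q(T_1)\to Q(T_0)\to Q(Y)\to0,\qquad
Q'(T_0)\to Q'(T_1)\to Q'(\Sigma^{-1}Y)\to0.\]
As $R$ occurs in at most one of $T_0$ and $T_1$, we get
\begin{equation}\label{e:QQ}
\dim Q(Y)=m[g(Y)]_+,\qquad\dim Q'(\Sigma^{-1}Y)=m[-g(Y)]_+.
\end{equation}
By the 2-Calabi--Yau property, the kernel of $\Hom(R,W)\to\Hom(B,W)$ is
$DQ'(\Sigma^{-2}W)$. Applying $\Hom(?,Y)$ to the
triangles~\eqref{e:exchange} therefore gives exact sequences
\begin{multline*}
0\to Q(\Sigma^{-1}Y)\to\Hom(R^*,Y)\to\Hom(B',Y)\\
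\to\Hom(R,Y)\to Q(Y)\to0
\end{multline*}
and
\begin{multline*}
0\to DQ'(\Sigma^{-2}Y)\to\Hom(R,Y)\to\Hom(B,Y)\\
\to\Hom(R^*,Y)\to DQ'(\Sigma^{-1}Y)\to0.
\end{multline*}
Now count dimensions, using~\eqref{e:QQ} for $Y$ and for $\Sigma^{-1}Y$.
\end{proof}

\section{Mutations at two summands}\label{s:two}

The main result of the paper is the following.

\begin{theorem}\label{t:main}
Let $T=N\oplus X\oplus X'$ be a basic maximal rigid object with $X$ and
$X'$ indecomposable. If $N\oplus Y$ is rigid, then $Y\in\add T'$ for
some $T'$ obtained from $T$ by a sequence of mutations which leave $N$
untouched. In particular, every basic maximal rigid object having $N$ as
a direct summand is such a $T'$.
\end{theorem}

By Proposition~\ref{p:reduction} it suffices to treat the case $N=0$.
For the rest of this section we assume that $\cc$ has a basic maximal
rigid object $X_0\oplus X_1$ with $X_0$ and $X_1$ indecomposable.

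\subsection{A piecewise linear recurrence}
Iterated mutation produces indecomposable objects $X_i$, $i\in\Z$, such
that $X_{i-1}\not\cong X_{i+1}$ and each $U_i=X_i\oplus X_{i+1}$ is
basic maximal rigid. Let $\cx$ be the set of their isomorphism classes.
The exchange triangles have the form
\begin{gather*}
X_{i-1}\to X_i^{a_i}\to X_{i+1}\to\Sigma X_{i-1},\\
X_{i+1}\to X_i^{b_i}\to X_{i-1}\to\Sigma X_{i+1}.
\end{gather*}
Let $m_i>0$ be the dimension of $\End(X_{i-1})$ modulo the morphisms
factoring through $\add X_i$.

\begin{lemma}\label{l:translation}
Let $\Phi$ be the identity functor or $\Sigma$. If $\Phi X_p\cong X_q$,
then $\Phi X_{p+s}\cong X_{q+s}$ for all $s\in\Z$.
\end{lemma}
\begin{proof}
By the uniqueness of mutation, the only alternative is that
$\Phi X_i\cong X_{p+q-i}$ for all $i$. If $p+q=2j+1$, this gives
$\Phi X_j\cong X_{j+1}$, which is impossible since $U_j$ is basic and
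rigid. If $p+q=2j$, it gives $X_{j-1}\cong X_{j+1}$ when $\Phi$ is the
identity, and $\Sigma X_j\cong X_j$ when $\Phi=\Sigma$. Both are
impossible.
\end{proof}

Thus either the sequence $(X_i)$ is periodic, or its terms are pairwise
non-isomorphic. We speak of the \emph{finite case} and the
\emph{infinite case}.

For a rigid object $Y$, let $t_i(Y)$ be the coefficient of $[X_{i+1}]$
in $\ind_{U_i}Y$, and put $h_i(Y)=\hom(X_i,Y)$. We apply
Section~\ref{s:indices} to $T=U_{i-1}$ and $R=X_{i-1}$, for which
$B=X_i^{b_i}$ and $B'=X_i^{a_i}$. Lemma~\ref{l:index-mutation} shows
that $g(Y)=-t_i(Y)$. Hence
\begin{equation}\label{e:index}
\ind_{U_i}Y=-t_{i+1}(Y)[X_i]+t_i(Y)[X_{i+1}]
\end{equation}
for all $i$. The same lemma shows that the sequence $t(Y)$ is a solution
of
\begin{equation}\label{e:recurrence}
t_{i-1}+t_{i+1}=
\begin{cases}
a_it_i&\text{if }t_i\geq0,\\
b_it_i&\text{if }t_i\leq0.
\end{cases}
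\end{equation}
Writing $h_i=h_i(Y)$, Proposition~\ref{p:defect} becomes
\begin{align}
h_{i-1}+h_{i+1}-a_ih_i&=m_i\big([-t_i(Y)]_++[-t_i(\Sigma^{-1}Y)]_+\big),
\label{e:defect-a}\\
h_{i-1}+h_{i+1}-b_ih_i&=m_i\big([t_i(Y)]_++[t_i(\Sigma^{-1}Y)]_+\big).
\label{e:defect-b}
\end{align}

\begin{lemma}\label{l:signs}
Let $Y$ be rigid and $t=t(Y)$.
\begin{itemize}
\item[a)] If $t_it_{i+1}\leq0$, then $Y\in\add U_i$ or
$Y\in\add\Sigma U_i$.
\item[b)] Let $Y$ be indecomposable. Then $t_it_{i+1}\geq0$ for all $i$,
and $t_i=0$ if and only if $Y\cong X_i$ or $Y\cong\Sigma X_i$. The
triple $(t_{i-1},t_i,t_{i+1})$ equals $(1,0,-1)$ in the first case and
$(-1,0,1)$ in the second.
\end{itemize}
\end{lemma}
\begin{proof}
This follows from~\eqref{e:index} and Lemma~\ref{l:minimal} c). If
$t_it_{i+1}<0$, then $Y$ has $U_i$ or $\Sigma U_i$ as a summand, so it
is decomposable.
\end{proof}

The \emph{Wronskian} of two sequences is
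$W_i(x,y)=x_iy_{i+1}-x_{i+1}y_i$. If $x$ and $y$
solve~\eqref{e:recurrence} and $x_iy_i\geq0$, then they satisfy the same
linear relation at $i$, and so $W_{i-1}(x,y)=W_i(x,y)$. This gives a
version of Sturm's separation theorem.

\begin{lemma}\label{l:sturm}
Let $y$ be a solution of~\eqref{e:recurrence} with $y_p=y_q=0$, where
$q\geq p+2$. If $y_i>0$ for $p<i<q$, then no solution is positive
everywhere. If $y_i<0$ for $p<i<q$, then no solution is negative
everywhere.
\end{lemma}
\begin{proof}
For such a solution $x$ we would have $W_p(x,y)=W_{q-1}(x,y)$. But
$W_p(x,y)=x_py_{p+1}>0$ and $W_{q-1}(x,y)=-x_qy_{q-1}<0$.
\end{proof}

\subsection{The action of the suspension}

\begin{proposition}\label{p:shift}
There is an integer $r$ such that $\Sigma X_i\cong X_{i-r}$ for all $i$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:translation} it is enough to show that $\cx$ meets
$\Sigma\cx$.

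In the finite case, $t(X_0)$ is periodic with $t_0=0$ and $t_1=-1$. Let
$q$ be its first zero after $0$. Then $t_{q-1}<0$, so
$X_0\cong\Sigma X_q$ by Lemma~\ref{l:signs} b).

Now consider the infinite case, and suppose that $\cx$ and $\Sigma\cx$
are disjoint. By Lemma~\ref{l:signs} b), an indecomposable rigid object
$Y$ has one of three sign patterns:
\begin{itemize}
\item[i)] $Y\cong X_j$, and $t_i(Y)$ is positive for $i<j$ and negative
for $i>j$;
\item[ii)] $Y\cong\Sigma X_j$, and $t_i(Y)$ is negative for $i<j$ and
positive for $i>j$;
\item[iii)] $t(Y)$ is positive everywhere or negative everywhere.
\end{itemize}
Put $\gamma_i=\ind_{U_0}X_i$. We claim that
\begin{equation}\label{e:gamma}
\gamma_{i-1}+\gamma_{i+1}=
\begin{cases}
a_i\gamma_i&\text{if }i\geq1,\\
b_i\gamma_i&\text{if }i\leq0.
\end{cases}
\end{equation}
For $i\geq1$, let $z=t(X_{i-1})+t(X_{i+1})-a_it(X_i)$. We have $z_i=0$.
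Also $z_{i-1}=0$, since $t_{i-1}(X_{i+1})=a_i$ by~\eqref{e:recurrence}.
At each $j\leq i-1$ the three sequences are nonnegative by i), so
$z_{j-1}+z_{j+1}=a_jz_j$. Hence $z_j=0$ for all $j\leq i$. In particular
$z_0=z_1=0$, which is the claim by~\eqref{e:index}. For $i\leq0$, let
$z=t(X_{i-1})+t(X_{i+1})-b_it(X_i)$. Then $z_i=z_{i+1}=0$, and the three
sequences are nonpositive at each $j\geq i+1$. So $z_j=0$ for all
$j\geq i$, and the claim follows again.

By~\eqref{e:gamma} we have
$\det(\gamma_i,\gamma_{i+1})=\det(\gamma_0,\gamma_1)=1$ for all $i$. By
i), the vectors $\gamma_i$ with $i\geq1$ have positive coefficient at
$[X_1]$, and those with $i\leq0$ have positive coefficient at $[X_0]$.
So as $i\to\infty$, and likewise as $i\to-\infty$, the rays through the
$\gamma_i$ turn strictly monotonically inside a half-plane. They
therefore approach a limit ray from one side.

By the 2-Calabi--Yau property and Lemma~\ref{l:tropical},
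\[h_i(\Sigma^2X_0)=\hom(X_0,X_i)=\varphi(\gamma_i),\]
where $\varphi$ is linear on each of finitely many sectors covering the
plane. For large $|i|$ the vectors $\gamma_{i-1},\gamma_i,\gamma_{i+1}$
lie in one such sector. Hence, for $Y=\Sigma^2X_0$, the left-hand side
of~\eqref{e:defect-a} vanishes when $i\gg0$, and the left-hand side
of~\eqref{e:defect-b} vanishes when $i\ll0$. It follows that
\[t_i(\Sigma^2X_0)\geq0\ \text{ for }i\gg0,\qquad
t_i(\Sigma^2X_0)\leq0\ \text{ for }i\ll0.\]
Only pattern ii) allows this. So $\Sigma^2X_0\cong\Sigma X_j$ for some
$j$, and $\Sigma X_0$ belongs to $\cx$, a contradiction.
\end{proof}

In the infinite case $r$ is unique, and $|r|\geq2$ because the $U_i$ are
rigid. Replacing $X_i$ by $X_{1-i}$ if necessary, \emph{we assume from
now on that $r\geq2$ in the infinite case}. Since $\Sigma$ is an
autoequivalence, the sequences $(a_i)$, $(b_i)$ and $(m_i)$ are
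$r$-periodic, and
\begin{equation}\label{e:shift}
t_i(\Sigma^{-1}Y)=t_{i-r}(Y).
\end{equation}
As $X_j\cong\Sigma X_{j+r}$, Lemma~\ref{l:signs} b) gives
\begin{equation}\label{e:pattern}
t_i(X_j)\
\begin{cases}
>0&\text{if }i<j\text{ or }i>j+r,\\
=0&\text{if }i=j\text{ or }i=j+r,\\
<0&\text{if }j<i<j+r.
\end{cases}
\end{equation}

\begin{proposition}\label{p:hom}
In the infinite case, $a_i>b_i$ for all $i$, and the number
$w=m_i/(a_i-b_i)$ does not depend on $i$. For every rigid object $Y$,
\begin{equation}\label{e:hom}
\hom(X_i,Y)=w\big(t_i(Y)+t_{i-r}(Y)\big).
\end{equation}
\end{proposition}
\begin{proof}
Subtracting~\eqref{e:defect-a} from~\eqref{e:defect-b} and
using~\eqref{e:shift}, we obtain
\[(a_i-b_i)h_i(Y)=m_i\big(t_i(Y)+t_i(\Sigma^{-1}Y)\big)
=m_i\big(t_i(Y)+t_{i-r}(Y)\big).\]
For $Y=X_{i+1}$ the right-hand side is positive by~\eqref{e:pattern}. So
$a_i>b_i$, and~\eqref{e:hom} holds with $w_i=m_i/(a_i-b_i)$ in place of
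$w$.

For $p<q$, the sequences $t(X_q)$ and $t(\Sigma X_p)$ are nonnegative on
$[p,q]$. Comparing their Wronskian at $p$ and at $q-1$ gives
$t_p(X_q)=t_q(\Sigma X_p)$. Taking $p=i-r$ and $q=i+1$, we see that
$c=t_{i-r}(X_{i+1})>0$ is also equal to $t_{i+1}(\Sigma^2X_i)$. Now
\[\hom(X_i,X_{i+1})=w_i(1+c),\qquad
\hom(X_{i+1},\Sigma^2X_i)=w_{i+1}(c+1).\]
These numbers agree by the 2-Calabi--Yau property, so $w_i=w_{i+1}$.
\end{proof}

Still in the infinite case, let $V$ be the two-dimensional space of real
solutions of the linear recurrence $x_{i-1}+x_{i+1}=a_ix_i$. The
operator $(Sx)_i=x_{i-r}$ acts on $V$ and preserves the Wronskian, so
$\det S=1$. Let $\delta$ be its trace. By the Cayley--Hamilton theorem,
\begin{equation}\label{e:trace}
x_{i-r}+x_{i+r}=\delta x_i\qquad\text{for all }x\in V\text{ and }i\in\Z.
\end{equation}

\subsection{Solutions of constant sign}

\begin{lemma}\label{l:constant}
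No solution of~\eqref{e:recurrence} is negative everywhere. In the
finite case, no solution is positive everywhere either.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:sturm} to $y=t(X_0)$. In the infinite case, $y$ is
negative between its zeros $0$ and $r$. In the finite case it has
infinitely many zeros after $0$. By Lemma~\ref{l:signs} b), it is
negative between $0$ and the first of them, and positive between the
first and the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that a rigid object $Y$ lies in none of the categories
$\add U_i$. By Proposition~\ref{p:shift} it lies in none of the
$\add\Sigma U_i$ either. By Lemma~\ref{l:signs} a), the terms of
$t=t(Y)$ are nonzero and all have the same sign. By
Lemma~\ref{l:constant}, we are in the infinite case and $t$ is positive.
In particular $t\in V$.

By~\eqref{e:index} and Lemma~\ref{l:minimal} c), the minimal
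presentation of $Y$ by $U_i$ has $T_1=X_i^{t_{i+1}}$ and
$T_0=X_{i+1}^{t_i}$. So Lemma~\ref{l:minimal} a) gives
\[t_i\hom(X_{i+1},Y)>t_{i+1}\hom(X_i,Y).\]
Substituting~\eqref{e:hom}, we get $t_it_{i+1-r}>t_{i+1}t_{i-r}$. Thus
the positive numbers $\rho_i=t_{i-r}/t_i$ increase strictly with $i$.
By~\eqref{e:trace} they satisfy
\[\rho_i+\rho_{i+r}^{-1}=\delta.\]
Hence $\delta^{-1}<\rho_i<\delta$. The limits $\rho_-$ and $\rho_+$ of
$\rho_i$ as $i\to-\infty$ and $i\to\infty$ therefore exist, are
positive, and solve $x+x^{-1}=\delta$. Since $\rho_-<\rho_0<\rho_+$ and
$x+x^{-1}$ is strictly convex for $x>0$, we get
$\rho_0+\rho_0^{-1}<\delta$. On the other hand,
\[\rho_0+\rho_0^{-1}>\rho_0+\rho_r^{-1}=\delta.\]
This contradiction shows that $Y\in\add U_i$ for some $i$. If $Y$ is
basic maximal rigid, then $Y\cong U_i$.
\end{proof}

Taking $N$ indecomposable gives the following.

\begin{corollary}
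Let $T$ be a basic maximal rigid object with three indecomposable
summands. Call an indecomposable object \emph{reachable} if it is a
summand of an iterated mutation of $T$. If $X$ is reachable, then every
basic maximal rigid object containing $X$ is an iterated mutation of
$T$, and every indecomposable $Y$ with $X\oplus Y$ rigid is reachable.
\end{corollary}

\section{Endomorphism algebras}\label{s:endo}

\subsection{Quivers}
We first determine the indices of rigid objects in the setting of
Section~\ref{s:two}. By~\eqref{e:index} and~\eqref{e:recurrence}, each
vector of $K_0(\add U_0)$ determines an integer solution $t$
of~\eqref{e:recurrence}.

\begin{proposition}\label{p:indices}
A vector of $K_0(\add U_0)$ is the index of a rigid object if and only
if the corresponding solution $t$ is not positive everywhere. In the
finite case, every vector is such an index.
\end{proposition}
\begin{proof}
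A rigid object lies in some $\add U_i$, and then $t_{i+1}\leq0$.
Conversely, if $t$ is not positive everywhere, then $t_it_{i+1}\leq0$
for some $i$ by Lemma~\ref{l:constant}. So there is an object $Y$ of
$\add U_i$ or $\add\Sigma U_i$ with $t_i(Y)=t_i$ and
$t_{i+1}(Y)=t_{i+1}$. Two consecutive terms determine a solution, so
$t(Y)=t$. The last statement follows from Lemma~\ref{l:constant}.
\end{proof}

\begin{corollary}\label{c:quiver}
Let $T$ be a basic maximal rigid object with any number of summands. For
any two distinct vertices of the quiver of $\End(T)$, there is a
direction in which they are joined by at most one arrow.
\end{corollary}
\begin{proof}
Let $N$ be the sum of the other indecomposable summands. Passing to
$\cc_N$ does not change the arrows between the two vertices, so we may
assume $T=U_0$. The vector $[X_0]-[X_1]$ has $t_0=t_1=-1$. By
Proposition~\ref{p:indices} it is the index of a rigid object, whose
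minimal presentation is given by a map $u:X_1\to X_0$. By
Lemma~\ref{l:minimal} b), $u$ spans $\Hom(X_1,X_0)$ modulo the square of
the radical.
\end{proof}

\subsection{The infinite case}
We keep the notation of Section~\ref{s:two}.

\begin{theorem}\label{t:structure}
Assume that $\cc$ has a basic maximal rigid object with two
indecomposable summands, and infinitely many isomorphism classes of
basic maximal rigid objects.
\begin{itemize}
\item[a)] The suspension has exactly $r$ orbits on these classes. So the
endomorphism algebras of basic maximal rigid objects fall into at most
$r$ isomorphism classes.
\item[b)] If $r=2$, all $b_i$ vanish. If $r\geq3$, there is a
triangulation of a convex $r$-gon in which $b_i$ triangles meet at the
$i$-th vertex. In both cases $a_i=b_i+m_i/w$.
\item[c)] The endomorphism algebra of every basic maximal rigid object
has Cartan determinant $w^2(\delta+2)$.
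\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{t:main}, the $U_i$ are all the basic maximal rigid
objects, and we are in the infinite case. So a) follows from
Proposition~\ref{p:shift}.

b) Fix $j$ and put $x=-t(X_j)$. By~\eqref{e:pattern} and
Lemma~\ref{l:signs} b), we have $x_j=x_{j+r}=0$ and
$x_{j+1}=x_{j+r-1}=1$. For $j<i<j+r$ we have $x_i>0$ and
$x_{i-1}+x_{i+1}=b_ix_i$. If $r=2$, this says that $b_{j+1}=0$. If
$r\geq3$, it says that these sequences are the diagonals of a frieze
pattern of positive integers of order $r$ with quiddity sequence
$(b_i)$. By the theorem of Conway--Coxeter~\cite{CC}, such a quiddity
sequence counts the triangles at the vertices of a triangulated $r$-gon.
The formula for $a_i$ is Proposition~\ref{p:hom}.

c) Fix $i$, and let $p$ and $q$ run over $\{i,i+1\}$. The sequence
$t(X_q)$ is nonnegative at all places $\leq i$. Hence it agrees at all
places $\leq i+1$ with an element $x^q$ of $V$. By~\eqref{e:hom}, the
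Cartan matrix of $\End(U_i)$ has entries
\[\hom(X_p,X_q)=w\big((1+S)x^q\big)_p.\]
Its determinant is $w^2\det(1+S)\,W_i(x^i,x^{i+1})$. Here
$\det(1+S)=\delta+2$, and $W_i(x^i,x^{i+1})=1$ by Lemma~\ref{l:signs}~b).
\end{proof}

For more summands, mutation can change the Cartan determinant. In the
cluster tube of rank $4$ it takes the values $2$ and $4$,
see~\cite{Yang}.

\begin{example}
Let $\cc$ be the cluster tube of rank $3$, and write $(s,l)$ for the
indecomposable object with socle $s$ and length $l$. Its maximal rigid
objects have two summands and are not cluster-tilting. By~\cite{BMV,Yang},
we may take $X_0,\dots,X_5$ to be
\[(1,1),\ (1,2),\ (2,1),\ (2,2),\ (3,1),\ (3,2),\]
repeated periodically. Then $b_i=0$, while $a_i=2$ for even $i$ and
$a_i=1$ for odd $i$. One period of $t(X_0)$ is $0,-1,0,1,1,1$. The zero
at $i=2$ records that $X_0\cong\Sigma X_2$.
\end{example}

\begin{example}
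Values $r\geq3$ occur in the infinite case. Assume that $k$ has
characteristic different from $2$. Consider the quiver with arrows
$x,y:1\to2$ and $z:2\to1$, with potential $(xz)^2+(yz)^2$. The Jacobian
algebra $A$ has relations $zxz=zyz=xzx+yzy=0$ and basis
\[e_1,\ zx,\ zy;\qquad e_2,\ xz,\ yz;\qquad z;\qquad
x,\ y,\ xzx,\ xzy,\ yzx.\]
By Amiot~\cite{Amiot}, $A$ is the endomorphism algebra of a
cluster-tilting object $U_0$ in a Hom-finite 2-Calabi--Yau category.

Because of the parallel arrows $x$ and $y$, Lemma~\ref{l:minimal} b)
shows that one of the vectors $\pm([X_1]-[X_0])$ is not the index of a
rigid object. By Proposition~\ref{p:indices} we are in the infinite
case, and $x,y$ correspond to morphisms $X_0\to X_1$. From the basis we
read off $a_0=a_1=2$, $b_0=b_1=1$ and $m_1=1$, so $w=1$. The terms of
$t(X_{-1})$ at $i=-1,0,1,2$ are $0,-1,-1,0$. Hence $r=3$, the polygon is
a triangle, and all $b_i$ equal $1$. By~\eqref{e:hom},
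\[3=\hom(X_0,X_0)=t_{-3}(X_0)=2a_2-1,\]
so all $a_i$ equal $2$ and $\delta=2$. Theorem~\ref{t:structure} c)
gives the Cartan determinant $4$, in agreement with the value
$3\cdot3-5\cdot1$ computed from the basis of $A$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AIR}
T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory},
Compos. Math. \textbf{150} (2014), 415--452.

\bibitem{Amiot}
C.~Amiot, \emph{Cluster categories for algebras of global dimension $2$
and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009),
2525--2590.

\bibitem{BIRS}
A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures
for 2-Calabi--Yau categories and unipotent groups}, Compos. Math.
\textbf{145} (2009), 1035--1079.

\bibitem{BMRRT}
A.~B.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov,
\emph{Tilting theory and cluster combinatorics}, Adv. Math.
\textbf{204} (2006), 572--618.

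\bibitem{BMV}
A.~B.~Buan, R.~Marsh and D.~F.~Vatne, \emph{Cluster structures from
2-Calabi--Yau categories with loops}, Math. Z. \textbf{265} (2010),
951--970.

\bibitem{BIKR}
I.~Burban, O.~Iyama, B.~Keller and I.~Reiten, \emph{Cluster tilting for
one-dimensional hypersurface singularities}, Adv. Math. \textbf{217}
(2008), 2443--2484.

\bibitem{CC}
J.~H.~Conway and H.~S.~M.~Coxeter, \emph{Triangulated polygons and
frieze patterns}, Math. Gaz. \textbf{57} (1973), 87--94 and 175--183.

\bibitem{DK}
R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid objects in
2-Calabi--Yau categories}, Int. Math. Res. Not. (2008), Art. ID rnn029.

\bibitem{Fei}
J.~Fei, \emph{Tropical $F$-polynomials \& general presentations},
J. Lond. Math. Soc. (2) \textbf{107} (2023), 2079--2120.

\bibitem{Hubery}
A.~Hubery, \emph{The cluster complex of an hereditary Artin algebra},
Algebr. Represent. Theory \textbf{14} (2011), 1163--1185.

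\bibitem{IW}
O.~Iyama and M.~Wemyss, \emph{Maximal modifications and
Auslander--Reiten duality for non-isolated singularities}, Invent. Math.
\textbf{197} (2014), 521--586.

\bibitem{IY}
O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and
rigid Cohen--Macaulay modules}, Invent. Math. \textbf{172} (2008),
117--168.

\bibitem{KR}
B.~Keller and I.~Reiten, \emph{Acyclic Calabi--Yau categories}, Compos.
Math. \textbf{144} (2008), 1332--1348.

\bibitem{NV}
A.~Nordskova and M.~Van den Bergh, \emph{NCCRs of cones over del Pezzo
surfaces}, arXiv:2604.11319.

\bibitem{Palu}
Y.~Palu, \emph{Cluster characters for 2-Calabi--Yau triangulated
categories}, Ann. Inst. Fourier \textbf{58} (2008), 2221--2248.

\bibitem{Plamondon}
P.-G.~Plamondon, \emph{Generic bases for cluster algebras from the
cluster category}, Int. Math. Res. Not. (2013), no.~10, 2368--2420.

\bibitem{Wemyss}
M.~Wemyss, \emph{Flops and clusters in the homological minimal model
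programme}, Invent. Math. \textbf{211} (2018), 435--521.

\bibitem{Yang}
D.~Yang, \emph{Endomorphism algebras of maximal rigid objects in cluster
tubes}, Comm. Algebra \textbf{40} (2012), 4347--4371.

\bibitem{ZZ}
Y.~Zhou and B.~Zhu, \emph{Maximal rigid subcategories in 2-Calabi--Yau
triangulated categories}, J. Algebra \textbf{348} (2011), 49--60.

\end{thebibliography}

\end{document}
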